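\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate,times}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\FNC}{\mathsf{FNC}^1}
\newcommand{\SharpNC}{\#\mathsf{NC}^1}
\newcommand{\GapNC}{\mathsf{GapNC}^1}
\newcommand{\SharpBW}{\#\mathsf{BWBP}}
\newcommand{\MTDD}{\mathrm{MTDD}}

\begin{document}

\title{Approximating Iterated Matrix Products\\ in Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Iterated Matrix Products}
\institute{}

\maketitle

\begin{abstract}
We study the Boolean depth that is needed to multiply $n$ matrices of a fixed
dimension and, more generally, to evaluate arithmetic formulas of logarithmic
depth. Jung's bound $O(\log n \log^* n)$ from 1985 has been the best one, to our
knowledge even for approximating the result within a constant factor. We show
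that every function in $\SharpNC$ can be approximated with relative error
$2^{-t}$ in depth $O(\log n + \log t \cdot (\log^* n)^2)$, and that the last $t$
bits of every function in $\GapNC$ can be computed in the same depth. Thus
Boolean $\NC$ suffices for $t = n^{1/(\log^* n)^2}$. As a consequence,
multiplying $(3\times 3)$-matrices over $\NN$ is $\SharpNC$-complete up to a
known power of two, which is a counting version of Barrington's theorem. We also
show that bounded-error quantum formulas can be simulated by Boolean formulas
with a polynomial increase in size.
\end{abstract}

\section{Introduction}

Huge matrices with a regular structure are often handled through long products
of small matrices. A typical case is that of the multi-terminal decision diagrams
with addition ($\MTDD_+$) of Lohrey and Schmidt-Schau{\ss} \cite{LS14}. Such a
diagram defines a $(2^n \times 2^n)$-matrix by cutting blocks into quadrants and
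by adding blocks. Suppose that there are $d$ blocks of every size, and that each
quadrant of a block is given as a linear combination of the blocks of the next
smaller size. Then an entry of the large matrix is an entry of a product of about
$n$ matrices of dimension $d$. The same holds for its trace and for the sum of
its entries.

For fixed $d$, the complexity of such products depends on the semiring. Over a
finite semiring they can be computed in $\NC$, and by Barrington's theorem
\cite{Bar89} they capture this class. Over $\ZZ$, the problem is complete for
$\GapNC$, the class defined by arithmetic formulas of logarithmic depth, as soon
as $d \geq 3$ \cite{BC92,CMTV98}. Two basic questions have remained open.
\begin{enumerate}[(A)]
\item Can arithmetic formulas of depth $O(\log n)$ be evaluated by Boolean
circuits of depth $O(\log n)$? The best known bound is $O(\log n \log^* n)$, due
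to Jung \cite{Jung85}.
\item Is the product of matrices of a fixed dimension over $\NN$ complete for
$\SharpNC$, the class defined by formulas without subtraction? This question goes
back to Caussinus, McKenzie, Th\'erien and Vollmer \cite{CMTV98}, and it is
restated in \cite{LS14}.
\end{enumerate}

Our first main result answers (A) positively for both ends of the binary
expansion of the value. Every function in $\SharpNC$ can be approximated with
relative error $2^{-t}$ in Boolean depth
\begin{equation} \label{eq-depth}
O\big(\log n + \log t \cdot (\log^* n)^2\big),
\end{equation}
and every function in $\GapNC$ can be computed modulo $2^t$ in the same depth
(Theorems~\ref{thm-leading} and~\ref{thm-trailing}). In particular, approximate
counting for $\SharpNC$ is in Boolean $\NC$, for every inverse polynomial error
and in fact up to $t = n^{1/(\log^* n)^2}$. There is little room for improvement
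short of a full solution of (A): by padding, depth $O(\log n)$ for
$t = n^\varepsilon$ would give the exact value.

The bound \eqref{eq-depth} also holds for additive error $2^{-t}$ and formulas
with negative numbers, provided that all intermediate values are bounded by a
constant (Theorem~\ref{thm-bounded}). This covers products of stochastic or
unitary matrices. It also implies that quantum formulas of polynomial size
compute only functions in nonuniform $\NC$ (Corollary~\ref{cor-quantum}), which
is contrary to an expectation of Roychowdhury and Vatan \cite{RV01}.

Our second main result answers (B) positively, up to normalization. For every
$f \in \SharpNC$ one can compute in $\NC$ from the input $x$ a sequence of
$(3 \times 3)$-matrices over $\NN$, whose product has the entry
$2^{K(|x|)} f(x)$ for a fixed polynomially bounded function $K$
(Theorem~\ref{thm-complete}). The known reduction over $\ZZ$ relies on
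subtraction. We apply it only to the tiny difference between the formula and its
approximation, and then hide the signs in a slowly moving positive cone.

We do not settle the exact versions of the two questions. The middle bits of a
$\SharpNC$-function are still not known to be computable in $\NC$, and we cannot
remove the factor $2^{K(|x|)}$.

\section{Related work}

\paragraph*{\bf Arithmetic versus Boolean depth.}
Simulating a formula gate by gate modulo small primes gives depth
$O(\log n \log\log n)$. So does a simulation with floating point numbers of
$O(\log n)$ bits, if an approximation suffices. Jung \cite{Jung85} obtained
$O(\log n \log^* n)$ by applying Chinese remaindering recursively, see also
Allender's survey \cite{All04}. Our Lemma~\ref{lem-tiers} adapts his recursion.
The classes between $\NC$ and logspace that arise from exact evaluation are
studied in \cite{DMRTV12}. One level higher, Cheng, Huang and Wu \cite{CHW26}
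recently showed that $\#\mathsf{SAC}^1$-functions have high-precision
multiplicative approximations in $\mathsf{AC}^1$. Since $\mathsf{AC}^1$ contains
logspace, that statement has no consequence for $\SharpNC$.

\paragraph*{\bf Counting in bounded width.}
Question (B) asks whether $\SharpNC$ equals $\SharpBW$, the class of functions
that count paths in branching programs of bounded width. It is investigated in
\cite{CMTV98,LMR10,KLM12}; for instance, adding a visible stack to the programs
yields exactly $\SharpNC$ \cite{KLM12}. Ben-Or and Cleve \cite{BC92} simulate
formulas by $(3\times3)$-matrices with negative entries. The usual way to remove
signs goes back to Turakainen \cite{Tur69}. It adds a large known offset to the
value, which must then be subtracted.

\paragraph*{\bf On-line arithmetic and Newton's method.}
Producing digits from left to right with a constant delay, in a redundant number
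system \cite{Avi61}, is a classical technique for pipelining arithmetic hardware
\cite{TE77}. Section~\ref{sec-online} rests on this idea. Finite automata can do
it essentially only for piecewise affine functions \cite{Mul94}, so we have to
show that the long memory of a nonlinear gate does not cost depth. For this we
group old digits into blocks of doubling length, as in the on-line multiplication
of Fischer and Stockmeyer \cite{FS74}. In Section~\ref{sec-digits} we apply
Newton's method to the equations of a formula, in the spirit of \cite{EKL10}.

\paragraph*{\bf Quantum formulas.}
These were introduced by Yao \cite{Yao93}. Roychowdhury and Vatan \cite{RV01}
simulated them by Boolean circuits. Simulations by Boolean formulas were known
for read-once quantum formulas \cite{CKP13}, and for bounded-width quantum and
stochastic branching programs that are syntactic, i.e., have bounded error also
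along inconsistent computations \cite{AMP02}.

\section{Preliminaries}

The input length is $n$, logarithms have base two, and $\log^* n$ is the number
of times that $\log$ must be applied to $n$ to reach a value of at most $1$.
Boolean circuits have fan-in two. Except in Corollary~\ref{cor-quantum}, all
circuit families are logspace-uniform, and all of them have polynomial size. The
functions computed by such families in depth $O(\log n)$ form the class $\FNC$.
Parameters that depend on $n$ are assumed to be computable in space $O(\log n)$.
A \emph{dyadic} number is an element of $\ZZ[1/2]$. Integers and dyadic numbers
are written in binary with polynomially many bits.

An \emph{arithmetic formula} is a binary tree whose inner nodes are labelled with
$+$ or $\times$. All nodes, including the leaves, are called gates. The
\emph{height} of a gate is its largest distance from a leaf below it, and the
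\emph{depth} of the formula is the height of the root. A \emph{shallow family} is
a logspace-computable sequence $(F_n)$ of formulas of depth $O(\log n)$. An
assignment of numbers to the leaves gives every gate $g$ a value $v_g$. It is
\emph{$M$-bounded} if $|v_g| \leq M$ for all gates $g$. A Boolean circuit that
evaluates $F_n$ receives the assignment as its input.

The class $\SharpNC$ consists of the functions that are obtained from shallow
families by labelling the leaves with $0$, $1$, input bits and negated input
bits. For $\GapNC$ one also allows the label $-1$. A function belongs to
$\SharpBW$ if it is the $(1,1)$-entry of a product of polynomially many matrices
of a fixed dimension, where each factor is selected by one input bit from two
(logspace-computable) matrices over $\{0,1\}$.

\begin{example} \label{ex-product}
Multiplying $n$ matrices of dimension $d$ along a balanced binary tree gives a
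shallow family for every entry of the product. If all factors have norm at most
$1$ in a fixed operator norm, then the assignment is $M$-bounded for a constant
$M$.
\end{example}

We use the following facts on integer arithmetic \cite{CDL01,HAB02}.

\begin{lemma} \label{lem-arith}
Comparison, division with remainder, and sums and products of polynomially many
numbers are in $\FNC$. For all large enough $b$, an integer of absolute value at
most $2^{2^{b-1}}$ is determined by its residues modulo the odd primes below
$2^b$. There are uniform circuits of depth $O(b)$ and size $2^{O(b)}$ for the
conversions in both directions.
\end{lemma}

Moreover, every function of $k$ bits has a circuit of depth $O(k)$, which we call
a \emph{table}. If $k = O(\log n)$ and the function can be computed in space
$O(\log n)$, then the table has polynomial size and is logspace-uniform.

\section{Evaluating formulas digit by digit} \label{sec-online}

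In this section we compute $O(\log n)$ digits in depth $O(\log n)$. A gate does
not wait until its inputs are complete. It starts as soon as their first digits
have arrived, so that the number of digits is added to the depth of the formula
rather than entering as a factor.

\subsection{Smooth circuits}

We need two nonlinear functions on $\RR$:
$$
\lambda(z) = \log(1+2^z), \qquad
\chi(z) = \begin{cases} z^2/2 & \text{if } |z| \leq 1, \\
|z| - 1/2 & \text{otherwise.} \end{cases}
$$
At an argument with $k$ bits, both can be evaluated to $k$ binary places in space
$O(k)$. Each $\phi \in \{\lambda, \chi\}$ is differentiable, and there are
constants $\gamma_+, \gamma_- \in \{-1,0,1\}$ such that for all $y,z$
\begin{equation} \label{eq-tame}
|\phi'(z)| \leq 1, \quad |\phi'(y)-\phi'(z)| \leq |y-z|, \quad
|\phi'(z) - \gamma_\pm| \leq 1/|z| \ \text{ if } \pm z > 0 .
\end{equation}
A \emph{smooth circuit} is a circuit over $\RR$ with the operations $x+y$, $-x$,
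$x/2$, $\lambda(x)$ and $\chi(x)$.

\begin{theorem} \label{thm-online}
Let $(C_n)$ be a logspace-computable family of smooth circuits of depth
$O(\log n)$, and let $a,p = O(\log n)$ be natural numbers. Given dyadic inputs
for which all gates of $C_n$ have values in $(-2^a, 2^a)$, one can compute in
$\FNC$ the values of all gates with additive error less than $2^{-p}$.
\end{theorem}

\begin{proof}
A \emph{signal} for a number $v \in (-2^a,2^a)$ is a sequence of integers $X_j$
($j \in \ZZ$) such that $|X_j - 2^j v| < 1$ for all $j$, and $X_j = 0$ for
$j \leq -a$. Its \emph{digits} are the numbers $d_j = X_j - 2X_{j-1}$, which lie
in $\{-2,\ldots,2\}$. Let $s_j$ be the element of $\{-3,\ldots,3\}$ that is
closest to $X_j$. We call $(X_j \bmod 8,\, d_j,\, s_j)$ the \emph{$j$-th symbol}
of the signal. It is a function of the $(j-1)$-st symbol and of $X_j \bmod 8$.
Indeed, $d_j$ is determined by its residue modulo $8$. If $|s_{j-1}| \leq 2$,
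then $X_{j-1} = s_{j-1}$ is known, and otherwise $s_j = s_{j-1}$.

Let $h$ be the depth of $C_n$. For a gate of height $\ell$ we compute the symbols
with indices $-a < j \leq p + 3(h-\ell)$ of some signal for its value. Symbols
with smaller indices are constants. The $j$-th symbol will be available at depth
$$
T(\ell,j) = T_0 + C \cdot (j+a+4\ell),
$$
where $T_0 = O(\log n)$ and $C$ is a constant. This proves the theorem, since the
approximation $2^{-p}X_p$ is the sum of the numbers $d_j 2^{-j}$ for
$-a < j \leq p$.

For an input gate with value $v$, let $X_j$ be $2^j v$ rounded towards zero. All
its symbols can be computed in depth $T_0$. Now consider a gate of height
$\ell \geq 1$ and an index $j > -a$. Let $(Z_i)$ be the signal of a predecessor,
and put $z_i = 2^{-i} Z_i$. Apply the operation of the gate to the
approximation(s) $z_{j+3}$, and let $Y$ be $2^j$ times the result. We will compute
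a number that is within $1/4$ of $Y$ modulo $8$, and round it to an integer. This
yields $X_j \bmod 8$ for an integer $X_j$ with $|X_j - Y| \leq 3/4$.

For the three linear operations, $Y$ modulo $8$ is determined exactly by the
seven digits with indices $j-3, \ldots, j+3$ of each predecessor. So a table of
constant size gives even $|X_j - Y| \leq 1/2$, and $Y$ differs from $2^j$ times
the true value by at most $1/4$. For a gate $\phi \in \{\lambda,\chi\}$ this
difference is at most $1/8$ by \eqref{eq-tame}. In all cases $X_j$ is a valid
entry of a signal. It remains to approximate $Y = 2^j \phi(z_{j+3})$.

\smallskip
\noindent
{\it Step 1 (splitting by age).}
Let $i_r = j+4-2^r$, and let $R$ be minimal with $i_R \leq -a$. Then $i_0 = j+3$,
$z_{i_R} = 0$, and $2^R = O(\log n)$. We have
$$
Y = 2^j\phi(0) + \sum_{r=0}^{R-1} \tau_r, \quad \text{where} \quad
\tau_r = 2^j \big(\phi(z_{i_r}) - \phi(z_{i_{r+1}})\big).
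$$

\smallskip
\noindent
{\it Step 2 (each term depends on few symbols).}
We claim that there is a number $\tau_r^*$ with
$|\tau_r^* - \tau_r| \leq 2^{-r-5}$ that is a function of $O(2^r)$ symbols of the
predecessor, all with indices at most $i_r$.

Let $u = i_{r+1}$ and $\eta = z_{i_r} - z_u$. The number $\eta$ is determined by
the $2^r$ digits with indices $u+1, \ldots, i_r$. Moreover, $|\eta| < 2^{1-u}$
and hence $2^j|\eta| < 2^{2^{r+1}-3}$. Since
$$
\tau_r = 2^j \eta \int_0^1 \phi'(z_u + \theta\eta)\, d\theta ,
$$
it suffices to know the integral within $2^{-k}$, where $k = 2^{r+1}+r+2$. Put
$$
w_0 = \min(u,0) - k, \qquad w_1 = \min(u,k+1).
$$
Then $w_0 < w_1 \leq u$ and $w_1 - w_0 \leq 2k+1$. We read the symbols with
indices $w_0, \ldots, w_1$ and distinguish two cases.
\begin{itemize}
\item $|s_{w_0}| \leq 2$. Then we know $Z_{w_0}$ and therefore $z_{w_1}$. Either
$w_1 = u$, or $w_1 = k+1 < u$. In both cases $|z_{w_1} - z_u| \leq 2^{-k}$. By
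\eqref{eq-tame} we can take
$\tau_r^* = 2^j(\phi(z_{w_1}+\eta) - \phi(z_{w_1}))$.
\item $s_{w_0} = \pm 3$. Then the value $v$ of the predecessor satisfies
$\pm v > 2 \cdot 2^{-w_0}$. Every point $z$ between $z_u$ and $z_{i_r}$ is within
$2^{-u} \leq 2^{-w_0}$ of $v$, and so $\pm z > 2^{-w_0} \geq 2^k$. By
\eqref{eq-tame} we can take $\tau_r^* = 2^j \eta \gamma_\pm$.
\end{itemize}
This proves the claim.

\smallskip
\noindent
{\it Step 3 (summing from old to new).}
We compute numbers $S_R, \ldots, S_0 \in [0,8)$, where $S_r$ is a multiple of
$2^{-r-5}$. Modulo $8$, the constant $S_R$ is within $2^{-R-5}$ of $2^j\phi(0)$,
and $S_r$ is within $2^{-r-5}$ of $S_{r+1} + \tau_r^*$. Hence $S_0$ is within
$\sum_{r \geq 0} 2^{-r-4} < 1/4$ of $Y$ modulo $8$.

By Step~2, $S_r$ is a function of $O(2^r)$ bits. So it is given by a table of
depth at most $c_1 2^r$, for an absolute constant $c_1$. The entries of the table
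are found by evaluating $\phi$ to $O(\log n)$ places at numbers with $O(\log n)$
bits, which is possible in logspace. Let $C \geq 2c_1$. By downward induction on
$r$, the number $S_r$ is available at depth $T(\ell-1,i_r) + c_1 2^r$. Indeed,
the symbols that its table reads are available at depth $T(\ell-1,i_r)$, and so
is $S_{r+1}$, because
$$
T(\ell-1,i_{r+1}) + c_1 2^{r+1} = T(\ell-1,i_r) - C2^r + c_1 2^{r+1}
\leq T(\ell-1,i_r).
$$
Finally, $T(\ell-1,j+3) = T(\ell,j-1) = T(\ell,j) - C$. For every type of gate,
the $j$-th symbol is therefore available at depth $T(\ell,j) - C + O(1)$, where
the constant does not depend on $C$. We choose $C$ large enough to absorb it.
\qed
\end{proof}

\subsection{Bounded and nonnegative formulas}

\begin{lemma} \label{lem-bounded}
Let $(F_n)$ be a shallow family, $M$ a constant, and $p = O(\log n)$. Given an
$M$-bounded dyadic assignment, one can compute in $\FNC$ the values of all gates
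with additive error less than $2^{-p}$.
\end{lemma}

\begin{proof}
Let $N \geq 2M$ be a power of two. For $|x|,|y| \leq M$ we have
$$
xy = \frac{N^2}{2}\left(\chi\Big(\frac{x+y}{N}\Big) -
\chi\Big(\frac{x-y}{N}\Big)\right).
$$
So every multiplication can be replaced by a smooth circuit of constant size with
bounded values, and Theorem~\ref{thm-online} applies.
\qed
\end{proof}
The values in a formula over $\NN$ can be exponentially large. The next lemma
finds the right scale for every gate.

\begin{lemma} \label{lem-normalize}
For every shallow family $(F_n)$ there is a shallow family $(\hat F_n)$ with the
following property. From an assignment of natural numbers, under which $F_n$ has
the value $f$, one can compute in $\FNC$ an integer $e$ of polynomial absolute
value and a $16$-bounded dyadic assignment, under which $\hat F_n$ has the value
$\hat f = 2^{-e} f$. Moreover, $\hat f \in [1/2,4]$ unless $f = 0$.
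\end{lemma}

\begin{proof}
Let $h$ be the depth of $F_n$, and let the leaves be smaller than $2^m$. Replace
every leaf $0$ by $\varepsilon = 2^{-m2^h}$, and let $v'_g > 0$ be the new value
of the gate $g$. Then $v_g \leq v'_g$ and $|\log v'_g| \leq m4^h$. The new value
$f'$ of the root is a polynomial in $\varepsilon$ with constant term $f$ and
nonnegative coefficients. Their sum is the value for $\varepsilon = 1$, which is
at most $2^{m2^h}$. Hence $f' \leq f+1$.

The numbers $y_g = \log v'_g$ are computed by a smooth circuit of depth $O(h)$.
If $g$ has the children $a$ and $b$, then $y_g = y_a + y_b$ for a product and
$y_g = y_b + \lambda(y_a - y_b)$ for a sum. Each of these two operations at most
doubles the maximal error of its arguments. For a leaf, we obtain $y_g$ within
$2^{-h-2}$ from the position of the leading bit and a table for the next $h+4$
bits. We feed these approximations into the smooth circuit. Its values are
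polynomially bounded, so Theorem~\ref{thm-online} with $p=2$ yields numbers
$\tilde y_g$ with $|\tilde y_g - y_g| \leq 1/2$. For
$e_g = \lfloor \tilde y_g - 1/2 \rfloor$ we get
$$
2^{e_g} \leq v'_g \leq 4 \cdot 2^{e_g}.
$$
Put $\hat v_g = 2^{-e_g} v_g \in [0,4]$. For a product and a sum, respectively,
$$
\hat v_g = (2^{e_a+e_b-e_g} \cdot \hat v_a) \cdot \hat v_b, \qquad
\hat v_g = 2^{e_a-e_g} \cdot \hat v_a + 2^{e_b-e_g} \cdot \hat v_b .
$$
The powers of two in these equations are at most $4$, because $v'_av'_b = v'_g$
in the first case and $v'_a, v'_b \leq v'_g$ in the second. Treating them as
additional leaves, we obtain $\hat F_n$ and a $16$-bounded assignment. Let $e$ be
the exponent $e_g$ of the root. If $f \geq 1$, then $f \geq f'/2$ and hence
$\hat f \geq 1/2$.
\qed
\end{proof}

\section{Computing leading and trailing digits} \label{sec-digits}

The construction from the previous section spends constant depth on each digit.
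We now double the number of digits $\log t$ times. One round has depth
$\Theta(\log n)$, so the rounds have to overlap.

\subsection{Newton iteration on a formula}

Fix a formula of depth $h$ together with an assignment. Assume that a
\emph{start value} $v_g^{(0)}$ is given for each inner gate $g$. For a leaf, let
$v^{(j)}_g = v_g$ for all $j \geq 0$. For $j \geq 1$ and a gate $g$ with children
$a,b$ define
\begin{equation} \label{eq-newton}
v_g^{(j)} = \begin{cases}
v_a^{(j)} + v_b^{(j)} & \text{for a sum,} \\
v_a^{(j)} v_b^{(j-1)} + v_a^{(j-1)} v_b^{(j)} - v_a^{(j-1)} v_b^{(j-1)} \quad
& \text{for a product.}
\end{cases}
\end{equation}
Let $\epsilon_g^{(j)} = v_g^{(j)} - v_g$.

\begin{lemma} \label{lem-newton}
The following holds for all gates $g$ and all $j \geq 0$:
\begin{enumerate}[(1)]
\item If the assignment is $M$-bounded and all start values have error at most
$A^{-h}/2$, where $A = 2M+3$, then $|\epsilon_g^{(j)}| \leq 2^{-2^j}$.
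\item If the leaves and start values are integers and all start values are correct
modulo~$2$, then $2^{2^j}$ divides $\epsilon_g^{(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Leaves have error $0$. For $j \geq 1$, errors add at a sum, and at a product we
have
$$
\epsilon_g^{(j)} = \epsilon_a^{(j)} v_b^{(j-1)} + v_a^{(j-1)} \epsilon_b^{(j)}
- \epsilon_a^{(j-1)} \epsilon_b^{(j-1)} .
$$
Point (2) follows by induction on $j$ and on the height. For (1), let $\delta_j$
be the maximum of all $|\epsilon_g^{(j)}|$. If $\delta_{j-1} \leq 1$, then
induction on the height $\ell$ of $g$ shows
$|\epsilon_g^{(j)}| \leq A^\ell \delta_{j-1}^2$. Thus
$A^h\delta_j \leq (A^h \delta_{j-1})^2$, and $A^h \delta_0 \leq 1/2$ gives the
claim.
\qed
\end{proof}
The equations \eqref{eq-newton} are linear in the values of round $j$. Hence the
degree grows slowly as long as a computation stays within few rounds. We exploit
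this in Jung's recursion by cutting the computation into pieces that cover many
heights but few rounds.

\begin{lemma} \label{lem-tiers}
Let $(F_n)$ be a shallow family, $s = O(\log n)$, and let $q$ be a polynomially
bounded modulus. From the residues modulo $q$ of the leaves and the start values,
one can compute the residues of all $v_g^{(s)}$ in depth
$O(\log n + s\cdot(\log^* n)^2)$, uniformly in $n$ and $q$.
\end{lemma}

\begin{proof}
We view \eqref{eq-newton} as a circuit whose \emph{nodes} are the pairs $(g,j)$,
where $g$ is an inner gate and $1 \leq j \leq s$. Along an edge the height
increases and the round $j$ does not decrease.

Let $b_0$ be a large constant, and $b_i = \lfloor 2^{b_{i-1}/3} \rfloor$ for
$i \geq 1$. Let $\sigma_i$ be the largest power of two with
$(i+2)\sigma_i \leq b_{i-1}/2$, and put $\Delta_i = 2^i\sigma_i$. For large $b_0$
the sequence $(\sigma_i)$ is well defined and increasing, and
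$b_i + 2 \leq 2^{b_{i-1}/2-1}$. Let $r$ be minimal with $q < 2^{b_r}$. Then
$r = O(\log^* n)$ and $b_0 + \cdots + b_{r-1} = O(\log n)$.

A \emph{$0$-cell} is a single node. For $i \geq 1$, an \emph{$i$-cell} consists
of all nodes $(g,j)$ with given values of
$\lfloor \mathrm{height}(g)/\Delta_i \rfloor$ and $\lfloor j/\sigma_i \rfloor$.
Every $i$-cell is a union of $(i-1)$-cells.

\smallskip
\noindent
{\it Step 1 (size of the numbers).}
Evaluate an $i$-cell over $\ZZ$, where the values that enter it lie in
$[0,2^{b_i})$. Let $\beta(x,y)$ be the maximum of $2 + \log\max(1,|v|)$, where
$v$ ranges over the entering values and over the values of the nodes in the first
$x$ heights and the first $y$ rounds of the cell. By \eqref{eq-newton},
$$
\beta(x,y) \leq \beta(x-1,y) + \beta(x-1,y-1),
$$
and $\beta(0,y), \beta(x,0) \leq b_i+2$. Hence
$\beta(x,y) \leq (b_i+2)\sum_{k \leq y} \binom{x}{k}$. With the estimate
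$\sum_{k \leq \sigma} \binom{\Delta}{k} \leq (4\Delta/\sigma)^\sigma$ we get
$$
\beta(\Delta_i,\sigma_i) \leq (b_i+2)\, 2^{(i+2)\sigma_i} \leq 2^{b_{i-1}-1}.
$$

\smallskip
\noindent
{\it Step 2 (the Boolean circuit).}
We define recursively a circuit that evaluates an $i$-cell modulo a number
$q_i < 2^{b_i}$. For $i=0$ this is a table of constant size. For $i \geq 1$, we
regard the entering residues as integers in $[0,q_i)$ and reduce each of them
modulo all odd primes $q_{i-1} < 2^{b_{i-1}}$. For each such prime we take the
circuits for the $(i-1)$-cells within the cell and connect them according to the
edges between the nodes. Finally, for each node separately, we recover its integer
value from its residues and reduce it modulo $q_i$. This is correct by Step~1 and
Lemma~\ref{lem-arith}, and each conversion has depth $O(b_{i-1})$. The whole
circuit is obtained by connecting the circuits for the $r$-cells modulo $q$.

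There are at most $2^{b_0+\cdots+b_{r-1}} = n^{O(1)}$ sequences
$(q_{r-1},\ldots,q_0)$. So the circuit has polynomial size, and it can be
generated in logspace.

\smallskip
\noindent
{\it Step 3 (depth).}
Every conversion acts on the value of a single node. Therefore a path in the
Boolean circuit follows a path of nodes. It spends depth $O(1)$ at each of at
most $h$ nodes, and depth $O(b_{i-1})$ whenever it enters or leaves an $i$-cell
with $i \geq 1$. Since height and round are monotone along the path, it meets at
most $h/\Delta_i + s/\sigma_i + 1$ many $i$-cells. As
$b_{i-1} < 4(i+2)\sigma_i$, the total depth is
$$
O\bigg(h + \sum_{i=1}^r \Big( (i+2)\Big(\frac{h}{2^i} + s\Big) + b_{i-1}
\Big)\bigg) = O(h + s r^2 + \log n). \eqno\qed
$$
\end{proof}

\subsection{Approximate and modular counting}

In the next three theorems, $(F_n)$ is a shallow family and $t = t(n) \geq 2$ is
polynomially bounded.

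\begin{theorem} \label{thm-bounded}
Let $M$ be a constant. Given an $M$-bounded dyadic assignment, one can compute the
value of $F_n$ with additive error at most $2^{-t}$ in depth
$O(\log n + \log t \cdot (\log^* n)^2)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem-bounded} provides start values as required in
Lemma~\ref{lem-newton}(1). So it suffices to compute $v^{(s)}_g$ for the root $g$
and $s = \lceil \log t \rceil$. If all leaves and start values are multiples of
$2^{-m}$, then by induction every $v_g^{(j)}$ at height $\ell$ is a multiple of
$2^{-m2^\ell}$. Thus $2^{m2^h} v_g^{(s)}$ is an integer with polynomially many
bits. Modulo an odd prime, dyadic numbers have well-defined residues. We apply
Lemma~\ref{lem-tiers} in parallel for all odd primes up to a suitable polynomial
bound, multiply the results by $2^{m2^h}$, and recover the integer by
Lemma~\ref{lem-arith}.
\qed
\end{proof}

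\begin{theorem} \label{thm-leading}
Given an assignment of natural numbers, under which $F_n$ has the value $f$, one
can compute a dyadic number $\tilde f$ with $|\tilde f - f| \leq 2^{-t} f$ in
depth $O(\log n + \log t \cdot (\log^* n)^2)$. In particular, this holds for every
function in $\SharpNC$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem-normalize} and then approximate $\hat f$ within
$2^{-t-2}$ by Theorem~\ref{thm-bounded}. If the result is below $1/4$, then
$f=0$ and we output $0$. Otherwise $\hat f \geq 1/2$, and we multiply the result
by $2^e$.
\qed
\end{proof}

\begin{theorem} \label{thm-trailing}
Given an assignment of integers, one can compute the value of $F_n$ modulo $2^t$
in depth $O(\log n + \log t \cdot (\log^* n)^2)$. In particular, this holds for
every function in $\GapNC$.
\end{theorem}

\begin{proof}
As start values we take the parities of the gate values, which can be computed in
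depth $O(\log n)$. By Lemma~\ref{lem-newton}(2) it suffices to compute
$v_g^{(s)}$ for the root $g$ and $s = \lceil \log t \rceil$. If the leaves have
$m$ bits, then the recurrence for $\beta$ from the proof of Lemma~\ref{lem-tiers}
shows that this integer has at most $(m+2)2^h$ bits. We compute it with
Lemmas~\ref{lem-tiers} and~\ref{lem-arith}.
\qed
\end{proof}
For $\log t = O(\log n/(\log^* n)^2)$ all these circuits have logarithmic depth.
So a $\GapNC$-function whose values have at most $n^{1/(\log^* n)^2}$ bits belongs
to $\FNC$, however large the intermediate values are. With
Example~\ref{ex-product} we also get:

\begin{corollary} \label{cor-matrices}
Fix $d$, and let $t = \lceil n^{1/(\log^* n)^2} \rceil$. For $n$ given
$(d \times d)$-matrices, the entries of their product can be computed in $\FNC$
\begin{enumerate}[(1)]
\item with relative error $2^{-t}$, if the matrices are over $\NN$,
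\item modulo $2^t$, if the matrices are over $\ZZ$,
\item with additive error $2^{-t}$, if the matrices are dyadic and have norm at
most $1$ in a fixed operator norm.
\end{enumerate}
\end{corollary}
Points (1) and (2) apply in particular to the entries, the trace and the sum of
entries of the diagrams with $d$ blocks per size from the introduction.

\subsection{Simulating quantum formulas}

Fix a constant $k$. A \emph{quantum formula} is a tree whose leaves carry qubits
$|0\rangle$ or $|x_i\rangle$ for input bits $x_i$, and whose inner nodes are
quantum channels from at most $k$ qubits to one qubit \cite{Yao93,CKP13}. It
accepts if measuring the qubit at the root gives $1$. Its size is the number of
nodes. The next statement is nonuniform, so the channels are arbitrary.

\begin{corollary} \label{cor-quantum}
A Boolean function that is computed with bounded error by a quantum formula of
size $S$ has a Boolean formula of size $S^{O(1)}$. This remains true if the
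acceptance probabilities for the two outputs are separated by a gap of only
$S^{-O(1)}$.
\end{corollary}

\begin{proof}
Represent the state $\rho$ of a qubit by the four numbers
$\mathrm{tr}(\rho P) \in [-1,1]$, where $P$ ranges over the identity and the
three Pauli matrices. Disjoint subtrees produce a product state. So a node with
$k' \leq k$ children and channel $\Phi$ applies a multilinear map with the
coefficients
$2^{-k'}\mathrm{tr}(P\,\Phi(P_1 \otimes \cdots \otimes P_{k'})) \in [-1,1]$.
A context, i.e., a tree with one hole, is a channel on one qubit. It is therefore
described by a $(4\times4)$-matrix with entries in $[-1,1]$.

By tree balancing \cite{Bre74,GL19}, every tree of size $S$ and bounded arity is
the value of an expression of depth $O(\log S)$ with three kinds of operations:
putting a node on top of trees, putting a node on top of trees and a hole, and
inserting a tree or a context into the hole of a context. On our representations,
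each operation is given by arithmetic formulas of constant size. Since all
subexpressions describe states or channels, the acceptance probability is the
value of a formula of depth $h = O(\log S)$ under an $M$-bounded assignment, for
a constant $M$. Each leaf is a real constant or $1-2x_i$.

Changing the leaves by at most $\delta \leq (2M+3)^{-h}$ changes a gate of height
$\ell$ by at most $(2M+3)^\ell \delta \leq 1$. Hence we can round the constants to
$O(\log S)$ bits. The construction from Lemma~\ref{lem-bounded} then gives a
Boolean circuit of depth $O(\log S)$ that approximates the acceptance probability
within a third of the gap. We compare the result with a threshold and unfold the
circuit into a formula.
\qed
\end{proof}

\section{Hardness of iterated multiplication over $\NN$} \label{sec-hard}

By Example~\ref{ex-product}, the $(1,1)$-entry of a product of
$(3\times3)$-matrices over $\NN$ is a $\SharpNC$-function of the matrices. We now
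prove the converse, up to a power of two.

\begin{theorem} \label{thm-complete}
For every $f \in \SharpNC$ there are a polynomially bounded function $K$ and an
$\FNC$-function that maps an input $x$ to matrices
$A_1, \ldots, A_L \in \NN^{3 \times 3}$ with
$$
(A_1 \cdots A_L)_{1,1} = 2^{K(|x|)} f(x).
$$
\end{theorem}

\begin{proof}
It suffices to compute nonnegative dyadic matrices whose product has the
$(1,1)$-entry $f(x)$, where their number $L$ depends only on $n = |x|$. Then we
multiply each of them by $2^m$, where $m = m(n)$ bounds the number of bits after
the binary point, and put $K = mL$.

By Lemma~\ref{lem-normalize} we have a formula of depth $h = O(\log n)$ and a
$16$-bounded assignment with value $\hat f = 2^{-e}f(x)$. We can assume that the
root is an inner gate. By Lemma~\ref{lem-bounded} we compute numbers $\tilde v_g$
with $|\tilde v_g - v_g| \leq \delta$, where $\delta = 2^{-p} \leq 1/8$ and
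$p = O(\log n)$ will be chosen below. For leaves we take $\tilde v_g = v_g$. Let
$\tilde v$ be the approximation at the root. If $\tilde v < 1/4$, then $f(x)=0$
and we output zero matrices. So assume that $\hat f \in [1/2,4]$.

\smallskip
\noindent
{\it Step 1 (a formula for the error).}
Let $\xi_g = v_g - \tilde v_g$, which is $0$ for a leaf. For a gate $g$ with
children $a,b$ we have
$$
\xi_g = \rho_g + \xi_a + \xi_b \qquad \text{or} \qquad
\xi_g = \rho_g + \tilde v_b \xi_a + \tilde v_a \xi_b + \xi_a \xi_b ,
$$
where $\rho_g = \tilde v_a + \tilde v_b - \tilde v_g$ for a sum and
$\rho_g = \tilde v_a \tilde v_b - \tilde v_g$ for a product. The numbers $\rho_g$
are known exactly, and $|\rho_g| \leq 34\delta$.

\smallskip
\noindent
{\it Step 2 (matrices close to the identity).}
We apply the construction of Ben-Or and Cleve \cite{BC92} to these equations. For
$i \neq j$, let $E_{ij}(y)$ be the identity matrix with the additional entry $y$
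at position $(i,j)$. For $\{i,j,k\} = \{1,2,3\}$ we have
$$
E_{ij}(y)E_{ij}(z) = E_{ij}(y+z), \qquad
E_{ik}(y)E_{kj}(z)E_{ik}(-y)E_{kj}(-z) = E_{ij}(yz).
$$
Hence, for any number $\kappa$, the matrix $E_{ij}(\kappa \xi_g)$ is the product
of $E_{ij}(\kappa\rho_g)$ and at most six matrices $E_{i'j'}(\kappa' \xi_c)$,
where $c \in \{a,b\}$ and
$\kappa' \in \{\pm\kappa, \pm1, \kappa\tilde v_a, \kappa\tilde v_b\}$. Unfolding
this recursion from the root gives
$$
E_{12}(\hat f - \tilde v) = M_1 M_2 \cdots M_N
$$
with $1 \leq N \leq 7^h$. Each factor has the form $E_{ij}(\kappa\rho_g)$, where
$\pm\kappa$ is a product of at most $h$ of the numbers $\tilde v_c$. The pattern
of the factors depends only on $n$, so they can be computed in $\FNC$. Each
$M_\nu$ differs from the identity in at most one entry, by at most
$34 \cdot 17^h \delta$.

\smallskip
\noindent
{\it Step 3 (removing the signs).}
Let $B(y)$ be the product of the six matrices $E_{ij}(y)$, in a fixed order. The
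entries of $B(y)$ and $B(y)^{-1}$ are integer polynomials in $y$. We have
$$
B(y)^{-1}B(y+\gamma) = I + \gamma\, U(y,\gamma)
$$
for a matrix $U$ of polynomials, and $U(0,0)$ has the entry $0$ on the diagonal
and $1$ elsewhere. By continuity there is a constant $y_0 \in (0,1]$ such that for
all $y,\gamma \in [0,y_0]$:
\begin{itemize}
\item all entries of $B(y)^{-1}B(y+\gamma)$ are at least $\gamma/2$, and
\item all entries of $B(y) - I$ and $B(y)^{-1} - I$ have absolute value at most
$1/100$.
\end{itemize}
Let $\gamma$ be the power of two with $y_0/2 < N\gamma \leq y_0$, and define
$$
A_\nu = B((\nu-1)\gamma)^{-1}\, M_\nu\, B(\nu\gamma) \qquad (1 \leq \nu \leq N).
$$
With $I$ in place of $M_\nu$, all entries would be at least $\gamma/2$. Passing to
$M_\nu$ changes each entry by at most $68 \cdot 17^h\delta$. Since $\gamma$ does
not depend on $\delta$ and $\gamma > y_0/(2 \cdot 7^h)$, we can choose
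$p = O(\log n)$ such that this change is at most $\gamma/2$. Then all $A_\nu$ are
nonnegative dyadic matrices, and
$$
A_1 \cdots A_N = E_{12}(\hat f - \tilde v)\, B(N\gamma).
$$
Let $w = B(N\gamma)^{-1}(\tilde v,1,1)^{\mathsf{T}}$. This vector is dyadic. It is
also nonnegative, since $\tilde v \in [1/4,5]$. The first entry of
$A_1 \cdots A_N w$ is $\tilde v + (\hat f - \tilde v) = \hat f$. So we put
$L = N+1$ and let $A_L$ be the matrix with first column $2^e w$ and zeros
elsewhere.
\qed
\end{proof}
The proof shows that over the semiring $\NN[1/2]$ no factor is needed. In terms of
branching programs, we obtain the following counting version of Barrington's
theorem.

\begin{corollary} \label{cor-bwbp}
For every $f \in \SharpNC$ there is a polynomially bounded function $K$ such that
$x \mapsto 2^{K(|x|)} f(x)$ belongs to $\SharpBW$.
\end{corollary}

\begin{proof}
Write a matrix from Theorem~\ref{thm-complete} as $A = \sum_k 2^k A^{(k)}$, where
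the $A^{(k)}$ are matrices over $\{0,1\}$. To multiply a row vector $y$ by $A$, we
start from the pair $(y,z) = (y,0)$, replace $z$ by $2z + yA^{(k)}$ for decreasing
$k$, and finally replace $(y,z)$ by $(z,0)$. Each step is a
$(6\times6)$-matrix over $\{0,1,2\}$. By duplicating the vector first, we can write
it as a product of two $(12\times12)$-matrices over $\{0,1\}$.

Each of the resulting factors is described by a constant number of bits that are
computable in $\NC$. By Barrington's theorem \cite{Bar89}, for each such bit $b$
there is a permutation program of polynomial length that applies $\pi^b$ to a
register with five states, where $\pi$ is a $5$-cycle. We add one such register
for each bit to the state of the branching program. For every factor, we run the
programs, apply the matrix that the registers describe, and run the programs
backwards. The middle step is a fixed matrix over $\{0,1\}$, and the width is
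constant.
\qed
\end{proof}

\section{Conclusion and future work}

We showed that the factor $\log^* n$ in the Boolean simulation of arithmetic
formulas is not needed for approximate counting, for counting modulo large powers
of two, or for formulas with bounded values. As a result, nonnegative matrices of
dimension three capture $\SharpNC$ up to a known factor, and quantum formulas are
polynomially equivalent to Boolean ones. The main open problem is exact
evaluation in $\NC$. By Theorem~\ref{thm-trailing}, it would be enough to replace
$(\log^* n)^2$ in \eqref{eq-depth} by a constant. It also remains open whether the
power of two in Corollary~\ref{cor-bwbp} can be avoided, and whether dimension two
suffices in Theorem~\ref{thm-complete}. Finally, we have only established logspace
uniformity, and it would be worthwhile to check the constructions under
$\mathsf{DLOGTIME}$-uniformity.

\end{document}
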